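\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\HdR}{\mathbf H^{2}_{\mathbb R}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fa}{\mathcal F_\infty}
\newcommand{\tZ}{\mathtt Z}
\newcommand{\tD}{\mathtt D}
\newcommand{\Pu}{\mathrm{PU}(2,1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{A short proof of Will's discreteness theorem for bent
representations of cusped surface groups in PU(2,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Will proved that bending an $\R$-Fuchsian representation of a cusped
surface group along a bipartite ideal triangulation, through a constant
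angle of at most $\pi/2$, gives a discrete and faithful representation in
PU(2,1). We give a short, self-contained proof of all parts of his theorem.
Discreteness comes from one derivative: on the Siegel domain, the function
$\Re(\bar z\sqrt w)$ increases along every horizontal Heisenberg translation
whose direction is within $\pi/4$ of the positive real axis. The same proof
covers arbitrary ideal triangulations and a family of non-constant bending
angles.
\end{abstract}

{\small Key words: complex hyperbolic plane, surface groups, bending,
discrete representations.}

{\small AMS classification 22E40, 51M10, 32M15}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be obtained from a closed connected oriented surface by removing
$n\geq1$ points $x_1,\dots,x_n$, and suppose that its Euler characteristic
$\chi$ is negative. Gluing ideal triangles of the hyperbolic plane with
arbitrary shears always produces a discrete and faithful representation of
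$\pi_1(\Sigma)$ in PSL(2,$\R$) (see \cite{FG}). In the complex hyperbolic plane
$\HdC$, whose group of holomorphic isometries is $\Pu$, the triangles can also
be bent along their common edges, and discreteness is no longer automatic.

Discrete families of representations of $\pi_1(\Sigma)$ in $\Pu$ have been
constructed by Gusevskii and Parker \cite{GuP}, among others. The family
considered here is due to Will, who treated the once punctured torus in
\cite{W1} and the general case in \cite{W2}. His result is surveyed in
\cite{W3}, and the length spectra of bent representations are studied by Barman
and Gongopadhyay in \cite{BG}. As far as we know, the argument of \cite{W2} has
remained the only proof of the general case. Our aim is to give a simpler one.

\medskip

We first fix some notation. Let $\gamma_i\in\pi_1(\Sigma)$ be the class of a
simple loop around $x_i$. Let $T$ be an ideal triangulation of $\Sigma$, let
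$\hat T$ be its lift to the universal cover, and let $\Fa$ be the set of ideal
vertices of $\hat T$. The vertices of a face are always listed in positive
cyclic order. A function on the edges of $T$ is \emph{balanced at $x_i$} if the
product of its values on the edges ending at $x_i$ has modulus $1$. An edge with
both ends at $x_i$ is counted twice in this product.

The triangulation is \emph{bipartite} if its faces can be coloured white and
black so that every edge has one colour on each side. A \emph{regular bending
decoration} with angular part $\theta$ is a function $\tD=re^{i\theta}$ on the
edges of $T$, where $r$ is a positive function and $\theta$ is a constant. These
data determine, up to isometry, a map $\phi:\Fa\to\partial\HdC$ which sends
faces to real ideal triangles and satisfies
\begin{equation}\label{regular}
\tZ\bigl(\phi(a),\phi(b),\phi(c),\phi(d)\bigr)=\tD(ac)
\end{equation}
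whenever $(a,b,c)$ is a white face and $(a,c,d)$ is a black one. Here $\tZ$ is
the gluing invariant recalled in section \ref{triangles}. The representation
associated to $\tD$ in \cite[\S4.2]{W2} is the homomorphism
$\rho:\pi_1(\Sigma)\to\Pu$ for which $\phi$ is equivariant. We construct $\phi$
and $\rho$ in section \ref{bending}. A representation is \emph{$\R$-Fuchsian} if
it is discrete, faithful and preserves a real plane. The following is Theorem~2
of \cite{W2}.

\begin{theo}[\textbf{Will's Discreteness Theorem}]\label{will}
Suppose that $T$ is bipartite, and that $\rho$ is associated to a regular
bending decoration $\tD$ with angular part $\theta\in(-\pi,\pi)$.
\begin{enumerate}
\item The isometry $\rho(\gamma_i)$ is parabolic exactly when $\tD$ is balanced
at $x_i$.
\item If $\theta\neq0$, no proper totally geodesic subspace of $\HdC$ is
invariant under $\rho$. If $\theta=0$, then $\rho$ is $\R$-Fuchsian.
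\item If $|\theta|\leq\pi/2$, then $\rho$ is discrete and faithful.
\end{enumerate}
\end{theo}

The proof is easier to write if angles are attached to faces rather than to
edges. Let $T$ be any ideal triangulation, $r$ a positive function on its edges
and $\alpha$ a real function on its faces. We replace (\ref{regular}) by the
condition
\begin{equation}\label{gluing}
\tZ\bigl(\phi(a),\phi(b),\phi(c),\phi(d)\bigr)
=r(ac)\,e^{i(\alpha(\Delta)-\alpha(\Delta'))}
\end{equation}
for all adjacent faces $\Delta'=(a,b,c)$ and $\Delta=(a,c,d)$ of $\hat T$.

\begin{theo}\label{main}
Suppose that $|\alpha|<\pi/2$ on every face, and let $\rho$ be the
representation associated to $(r,\alpha)$.
\begin{enumerate}
\item The isometry $\rho(\gamma_i)$ is parabolic if $r$ is balanced at $x_i$,
and loxodromic otherwise.
\item If $\alpha$ is not constant, no proper totally geodesic subspace of $\HdC$
is invariant under $\rho$. If $\alpha$ is constant, then $\rho$ is
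$\R$-Fuchsian.
\item If $|\alpha|\leq\pi/4$ on every face, then $\rho$ is discrete and
faithful.
\end{enumerate}
\end{theo}

Theorem \ref{will} is the special case in which $\alpha=-\theta/2$ on white
faces and $\alpha=\theta/2$ on black faces.

\medskip

Like Will, we prove discreteness by attaching a wall to each edge of $\hat T$
and showing that the walls are arranged as the edges are. His walls, called
splitting surfaces, go back to \cite{W1} and are flat packs in the sense of
Parker and Platis \cite{PP}. In \cite[\S\S5.2--5.3]{W2}, their separation
properties are derived from the orthogonal projection onto a real plane. To show
that two walls are disjoint, Will foliates both by real planes and computes the
trace of the product of the symmetries in two arbitrary leaves. He then applies
Goldman's trace criterion \cite{Go} and a lemma of Falbel and Zocca \cite{FZ}.

We need none of these steps. On the Siegel domain $\{\Re w>|z|^2\}$, consider
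\[
h(z,w)=\Re\bigl(\bar z\sqrt w\bigr).
\]
Its derivative along the Heisenberg translation in the direction $u$ is
\[
\Re\bigl(\bar u\sqrt w\bigr)+|z|^2\,\Re\bigl(\bar u/\sqrt w\bigr).
\]
Since $|\arg\sqrt w|<\pi/4$, this is positive when $|\arg u|\leq\pi/4$. This
one inequality shows both that the walls are disjoint and on which side of one
another they lie. What remains is the classical ping-pong argument for the
modular group, with $h$ in the role of the real part on the upper half-plane.

For regular decorations our walls turn out to be Will's (section \ref{link}).
The new ingredient is the function $h$ and its monotonicity. A wall moved to one
side of itself by a Heisenberg translation also appears in the recent short
proof of the Goldman--Parker conjecture by Gongopadhyay and Pratoussevitch
\cite{GoPr}, where the groups are different and the wall is a Cygan bisector.
Our proofs of parts 1 and 2 follow the ideas of \cite{W2}, in coordinates which
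make matrix multiplication unnecessary.

\medskip

Sections \ref{plane} and \ref{triangles} set up coordinates and the invariant
$\tZ$. The representations are constructed in section \ref{bending}, and
Theorem \ref{main} is proved in section \ref{discrete}. Section \ref{remarks}
contains comments which are not needed for the proof. No result of \cite{W2} is
used.

\section{The complex hyperbolic plane}\label{plane}

\subsection{The Siegel domain and some isometries}

Equip $\C^3$ with the Hermitian form
$\langle X,Y\rangle=X_1\bar Y_3+X_2\bar Y_2+X_3\bar Y_1$. The space $\HdC$
consists of the negative lines, and $\partial\HdC$ of the null lines. Writing
$(z,w)$ for the line spanned by $(-w,\sqrt2z,1)$ and $\infty$ for the line
spanned by $(1,0,0)$, we have
\[
\HdC=\{\Re w>|z|^2\},\qquad \partial\HdC=\{\Re w=|z|^2\}\cup\{\infty\}.
\]
For $\zeta\in\C$, let $[\zeta]$ be the boundary point $(\zeta,|\zeta|^2)$. Its
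Heisenberg coordinates are $[\zeta,0]$.

For $\zeta\in\C$ and $\lambda\in\C^*$, put
\begin{gather*}
t_\zeta(z,w)=(z+\zeta,\;w+2\bar\zeta z+|\zeta|^2),\\
\delta_\lambda(z,w)=(\lambda z,\;|\lambda|^2w),\qquad
\iota(z,w)=(-z/w,\;1/w).
\end{gather*}
These are the elements of $\Pu$ given respectively by the matrices
\[
\begin{bmatrix}1&-\sqrt2\bar\zeta&-|\zeta|^2\\0&1&\sqrt2\zeta\\0&0&1\end{bmatrix},
\qquad
\begin{bmatrix}|\lambda|&0&0\\0&\lambda/|\lambda|&0\\0&0&1/|\lambda|\end{bmatrix},
\qquad
\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix}
\]
of U(2,1). The maps $t_\zeta$ and $\delta_\lambda$ fix $\infty$, the involution
$\iota$ exchanges $\infty$ and $[0]$, and
\[
t_\zeta[0]=[\zeta],\qquad t_\zeta[-\zeta]=[0],\qquad
\delta_\lambda[\zeta]=[\lambda\zeta],\qquad
\iota[\zeta]=[-1/\bar\zeta\,]\quad(\zeta\neq0).
\]

\subsection{Totally geodesic subspaces and isometry types}

A \emph{complex line} is a non-empty intersection of $\HdC$ with a projective
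line. A \emph{real plane} is an image under $\Pu$ of $\HdR$, the set of points
of $\HdC$ with $z$ and $w$ real. Totally geodesic subspaces are understood to be
non-empty, connected and complete. We use two standard facts (see \cite{CG,Go}),
neither of which enters the proof of discreteness.

\begin{itemize}
\item[(F1)] A proper totally geodesic subspace of $\HdC$ is contained in a
complex line or in a real plane.
\item[(F2)] An element $g\in\Pu$ is parabolic (resp.\ loxodromic) when it fixes
no point of $\HdC$ and exactly one point (resp.\ two points) of $\partial\HdC$.
In both cases, each of these fixed points lies in the closure of the orbit
$\{g^m(p):m\in\mathbb Z\}$, for every $p\in\HdC$. If a lift of $g$ to U(2,1) has
an eigenvalue of modulus different from $1$, then $g$ is loxodromic.
\end{itemize}

\section{Real ideal triangles}\label{triangles}

A \emph{real ideal triangle} is an ordered triple of distinct points in the
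boundary of a real plane.

\begin{lem}\label{transitive}
The group $\Pu$ acts simply transitively on real ideal triangles. The triple
$(\infty,[0],q)$ is a real ideal triangle if and only if $q=[\zeta]$ for some
$\zeta\neq0$.
\end{lem}

\begin{proof}
For real $\zeta$ and $\lambda$, the maps $t_\zeta$, $\delta_\lambda$ and $\iota$
act on $\partial\HdR=\{[x]:x\in\R\}\cup\{\infty\}$ by $x\mapsto x+\zeta$,
$x\mapsto\lambda x$ and $x\mapsto-1/x$. They generate a triply transitive group
of transformations of this circle, so the real ideal triangles are exactly the
images of $(\infty,[0],[1])$ under $\Pu$. An element fixing $\infty$ and $[0]$
is diagonal, hence equal to some $\delta_\lambda$, and it sends $[1]$ to
$[\lambda]$. Both assertions follow.
\end{proof}

\begin{defi}
Let $(p_1,p_2,p_3)$ and $(p_1,p_3,p_4)$ be real ideal triangles. By Lemma
\ref{transitive}, there is a unique $Z\in\C^*$ such that an element of $\Pu$
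sends $(p_1,p_2,p_3,p_4)$ to $(\infty,[-1],[0],[Z])$. We write
$\tZ(p_1,p_2,p_3,p_4)=Z$.
\end{defi}

This is the invariant of \cite[\S3.2]{W2}, where it is traced back to work of
Falbel. Applying $\delta_{-1/\xi}$, we find
\begin{equation}\label{Zformula}
\tZ(\infty,[\xi],[0],[\zeta])=-\zeta/\xi\qquad(\xi,\zeta\in\C^*).
\end{equation}
The map $\iota$ sends $([0],[\zeta],\infty,[\xi])$ to
$(\infty,[-1/\bar\zeta\,],[0],[-1/\bar\xi\,])$, whose invariant is
$-\bar\zeta/\bar\xi$. Hence
\begin{equation}\label{Zsym}
\tZ(p_3,p_4,p_1,p_2)=\overline{\tZ(p_1,p_2,p_3,p_4)}.
\end{equation}

\section{The bending construction}\label{bending}

\subsection{The representation}

Combinatorially, $\hat T$ is the Farey tessellation. In particular its dual
graph is a tree. The group $\pi_1(\Sigma)$ preserves the orientation and acts
freely on the faces. We regard $r$ and $\alpha$ as invariant functions on the
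edges and faces of $\hat T$.

\begin{prop}\label{existence}
There is a map $\phi:\Fa\to\partial\HdC$ which sends faces to real ideal
triangles and satisfies (\ref{gluing}). It is unique up to $\Pu$, and it is
equivariant for a unique homomorphism $\rho:\pi_1(\Sigma)\to\Pu$.
\end{prop}

\begin{proof}
By (\ref{Zsym}), exchanging $\Delta$ and $\Delta'$ conjugates both sides of
(\ref{gluing}), so each edge imposes a single condition. Send one face to any
real ideal triangle and move outwards in the dual tree. Each edge crossed leads
to one new vertex, whose image is determined by the condition on that edge. Thus
$\phi$ exists, and by Lemma \ref{transitive} two solutions differ by a unique
element of $\Pu$. For $\gamma\in\pi_1(\Sigma)$ the map $\phi\circ\gamma$ is
again a solution, so it equals $\rho(\gamma)\circ\phi$ for a unique
$\rho(\gamma)$. Uniqueness makes $\rho$ a homomorphism.
\end{proof}

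We call $\rho$ the representation \emph{associated to} $(r,\alpha)$. If $T$ is
bipartite, with $\alpha=-\theta/2$ on white faces and $\alpha=\theta/2$ on black
faces, the condition on each edge is (\ref{regular}). Since the conclusions of
Theorem \ref{will} are invariant under conjugation by any isometry of $\HdC$,
that theorem follows from Theorem \ref{main}.

\subsection{Frames}

The \emph{sides} of a face $(a,c,d)$ are the oriented edges $ac$, $cd$ and $da$.
Each oriented edge $e$ of $\hat T$ is a side of exactly one face, and the
reversed edge $\bar e$ is a side of the adjacent face.

\begin{defi}
Let $ac$ be a side of the face $\Delta=(a,c,d)$, and let $u=e^{i\alpha(\Delta)}$.
The \emph{frame} of $ac$ is the element $g_{ac}\in\Pu$ which sends
$(\infty,[0],[u])$ to $(\phi(a),\phi(c),\phi(d))$.
\end{defi}

Frames exist and are unique by Lemma \ref{transitive}. Consequently
\begin{equation}\label{equivariance}
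g_{\gamma e}=\rho(\gamma)\,g_e
\end{equation}
for every oriented edge $e$ and every $\gamma\in\pi_1(\Sigma)$. As in the usual
treatment of shear coordinates (\cite{FG}, \cite[\S4.3]{W2}), neighbouring
frames differ by elementary isometries.

\begin{lem}\label{moves}
If $\Delta=(a,c,d)$ is a face and $u=e^{i\alpha(\Delta)}$, then
\[
g_{ca}=g_{ac}\,\iota\,\delta_{r(ac)}\qquad\text{and}\qquad
g_{ad}=g_{ac}\,t_u\,\delta_{r(ad)}.
\]
\end{lem}

\begin{proof}
Let $\Delta'=(c,a,b)$ be the face with side $ca$, and let
$u'=e^{i\alpha(\Delta')}$. By Lemma \ref{transitive}, $g_{ac}^{-1}\phi(b)$ is a
point $[\xi]$. Equations (\ref{gluing}) and (\ref{Zformula}) give
$-u/\xi=r(ac)u/u'$, that is, $\xi=-u'/r(ac)$. Therefore $\iota\delta_{r(ac)}$
sends $(\infty,[0],[u'])$ to $([0],\infty,[\xi])$, which $g_{ac}$ sends to
$(\phi(c),\phi(a),\phi(b))$. This is the first formula.

Next, $t_u\iota$ sends $(\infty,[0],[u])$ to $([u],\infty,[0])$, so
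$g_{da}=g_{ac}t_u\iota$. The first formula, applied to $da$, gives
$g_{ad}=g_{da}\iota\delta_{r(ad)}=g_{ac}t_u\delta_{r(ad)}$.
\end{proof}

\section{The discreteness theorem}\label{discrete}

\subsection{Peripheral loops and invariant subspaces}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Let $a\in\Fa$ be the vertex fixed by $\gamma_i$. Number the edges $e_j=ab_j$
issuing from $a$ so that $\Delta_j=(a,b_{j-1},b_j)$ is a face, and put
$r_j=r(e_j)$ and $u_j=e^{i\alpha(\Delta_j)}$. After replacing $\gamma_i$ by its
inverse if necessary, we have $\gamma_ie_0=e_k$, where $k$ is the number of ends
of edges at $x_i$. By (\ref{equivariance}) and Lemma \ref{moves},
$\rho(\gamma_i)$ is conjugate to
\[
g_{e_0}^{-1}g_{e_k}=t_{u_1}\delta_{r_1}\cdots t_{u_k}\delta_{r_k}.
\]
The matrix of this product is upper triangular with diagonal $(R,1,1/R)$, where
$R=r_1\cdots r_k$. If $R\neq1$, the product is loxodromic. If $R=1$, which means
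that $r$ is balanced at $x_i$, it acts on the coordinate $z$ by adding
\[
u_1+r_1u_2+\dots+r_1\cdots r_{k-1}u_k .
\]
This number has positive real part because $|\alpha|<\pi/2$. So $\infty$ is the
only fixed point in $\HdC\cup\partial\HdC$, and the product is parabolic.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Suppose that $\rho$ preserves a proper totally geodesic subspace $V$. By part 1,
every point of $\phi(\Fa)$ is fixed by a parabolic or loxodromic element of the
image of $\rho$, so it lies in $\partial V$ by (F2). By (F1), $\phi(\Fa)$ lies
in the boundary of a complex line or real plane $W$.

Take adjacent faces $\Delta'$ and $\Delta$, and normalise the images of their
vertices to be $\infty,[-1],[0],[Z]$, where $Z$ is the right-hand side of
(\ref{gluing}). The first three points span $\C^3$, so $W$ is a real plane. For
lifts $P,Q,S$ of three points of $\partial W$, the product
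$\langle P,Q\rangle\langle Q,S\rangle\langle S,P\rangle$ is real: this is clear
for real vectors, and a change of lifts multiplies it by a positive number. For
the points $\infty,[Z],[-1]$ the product is $-|Z|^2-2Z-1$, so $Z$ is real. As
$|\alpha(\Delta)-\alpha(\Delta')|<\pi$, this forces
$\alpha(\Delta)=\alpha(\Delta')$. Hence $\alpha$ is constant.

Conversely, if $\alpha$ is constant, we may take $\alpha=0$ without changing
(\ref{gluing}). Normalise $\phi$ so that one frame $g_{e_0}$ is the identity.
Every oriented edge can be reached from $e_0$ by the two moves of Lemma
\ref{moves}, so all frames have real matrices. Thus
$\rho(\gamma)=g_{\gamma e_0}$ preserves $\HdR$ for all $\gamma$. Finally, $\rho$
is discrete and faithful by part 3, whose proof below is independent of this
one.
\end{proof}

\subsection{A monotone function}

On $\HdC$ we have $\Re w>0$. The principal square root of $w$ is therefore
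defined, and $|\arg\sqrt w|<\pi/4$. Define $h:\HdC\to\R$ by
\[
h(z,w)=\Re\bigl(\bar z\sqrt w\bigr).
\]

\begin{lem}\label{key}
We have $h\circ\iota=-h/|w|^2$, and $h\circ\delta_\lambda=\lambda^2h$ for
$\lambda>0$. If $|u|=1$ and $|\arg u|\leq\pi/4$, then $h\circ t_u>h$ at every
point of $\HdC$.
\end{lem}

\begin{proof}
The first identity follows from $1/(\bar w\sqrt w)=\sqrt w/|w|^2$, and the
second is immediate. For the inequality, consider the path
\[
(z_s,w_s)=t_{su}(z,w)=(z+su,\;w+2s\bar uz+s^2),\qquad 0\leq s\leq1,
\]
in $\HdC$. It satisfies $\dot z_s=u$ and $\dot w_s=2\bar uz_s$, so
\begin{equation}\label{derivative}
\frac{d}{ds}\,h(z_s,w_s)
=\Re\bigl(\bar u\sqrt{w_s}\bigr)+|z_s|^2\,\Re\bigl(\bar u/\sqrt{w_s}\bigr).
\end{equation}
Both $\bar u\sqrt{w_s}$ and $\bar u/\sqrt{w_s}$ have argument in
$(-\pi/2,\pi/2)$. The derivative is therefore positive.
\end{proof}

\subsection{Discreteness and faithfulness}

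\begin{proof}[Proof of part 3 of Theorem \ref{main}]
For each oriented edge $e$ of $\hat T$, put $h_e=h\circ g_e^{-1}$. We claim that
the following hold at every point of $\HdC$.
\begin{itemize}
\item[(a)] The functions $h_e$ and $h_{\bar e}$ have opposite signs, or both
vanish.
\item[(b)] Each face has at most one side $e$ with $h_e\leq0$.
\end{itemize}
Property (a) holds because $g_{ac}^{-1}=\iota\delta_{r(ac)}g_{ca}^{-1}$ by Lemma
\ref{moves}, and $\iota\delta_{r(ac)}$ reverses the sign of $h$. For (b), note
that any two sides of a face can be written $da$ and $ac$, the face being
$(a,c,d)$. Lemma \ref{moves} gives $g_{ac}^{-1}=t_u\delta_{r(ad)}g_{ad}^{-1}$
with $|\arg u|\leq\pi/4$, so Lemma \ref{key} yields
\[
h_{ac}>r(ad)^2\,h_{ad}.
\]
If $h_{da}\leq0$, then $h_{ad}\geq0$ by (a), and hence $h_{ac}>0$. This proves
(b).

To each face $\Delta$, attach the open set
\[
U_\Delta=\{p\in\HdC:\ h_e(p)>0\text{ for all three sides $e$ of }\Delta\}.
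\]
Its complement is the union of three non-empty closed sets $\{h_e\leq0\}$, which
are pairwise disjoint by (b). Since $\HdC$ is connected, $U_\Delta$ is not
empty.

These open sets are pairwise disjoint. Indeed, let $\Delta_0,\dots,\Delta_k$ be
the path in the dual tree between two distinct faces. Let $e_j$ be the side of
$\Delta_j$ such that $\bar e_j$ is a side of $\Delta_{j-1}$. If
$p\in U_{\Delta_0}$, then $h_{e_1}(p)<0$ by (a). For $1\leq j<k$, the edges
$e_j$ and $\bar e_{j+1}$ are distinct sides of $\Delta_j$, so (b) and then (a)
give
\[
h_{e_j}(p)<0\ \Longrightarrow\ h_{\bar e_{j+1}}(p)>0\ \Longrightarrow\
h_{e_{j+1}}(p)<0 .
\]
Thus $h_{e_k}(p)<0$, and $p\notin U_{\Delta_k}$.

Now fix a face $\Delta$ and a point $p\in U_\Delta$. By (\ref{equivariance}) we
have $\rho(\gamma)p\in U_{\gamma\Delta}$, and $\gamma\Delta\neq\Delta$ when
$\gamma\neq1$. So the neighbourhood $\{g\in\Pu:g(p)\in U_\Delta\}$ of the
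identity contains $\rho(\gamma)$ only for $\gamma=1$. Hence $\rho$ is discrete
and faithful.
\end{proof}

\section{Remarks and comments}\label{remarks}

\subsection{Link with Will's splitting surfaces}\label{link}

For $s>0$, the antiholomorphic involution
$\sigma_s(z,w)=(-s\bar z/\bar w,\,s^2/\bar w)$ has the real plane
$\{h=0,\ |w|=s\}$ as its fixed set. These planes foliate $\{h=0\}$ and are
permuted transitively by the $\delta_\lambda$ with $\lambda>0$. For a regular
decoration we have $u'=\bar u$ in the proof of Lemma \ref{moves}. The involution
$\sigma_{1/r(ac)}$ then exchanges $\infty$ with $[0]$ and $[u]$ with $[\xi]$, so
it exchanges the two triangles. This identifies $\{h_{ac}=0\}$ with the
splitting surface of \cite[\S5.2]{W2}, and the sets $U_\Delta$ with the prisms
of \cite[\S5.3]{W2}.

Formula (\ref{derivative}) also accounts for the constant $\pi/2$ in Theorem
\ref{will}. At a point with $z=0$ the derivative is $\Re(\bar u\sqrt w)$, and
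this is positive on the whole half-plane $\Re w>0$ only if $|\arg u|\leq\pi/4$.

\subsection{The size of the family}

An ideal triangulation has $3|\chi|$ edges and $2|\chi|$ faces. Regular
decorations therefore depend on $3|\chi|+1$ real parameters. The pairs
$(r,\alpha)$ of Theorem \ref{main}, with $\alpha$ taken up to an additive
constant, depend on $5|\chi|-1$. Only finitely many such pairs give the same
conjugacy class of representations. Indeed, $\phi$ is determined by $\rho$ and
by a choice of a boundary fixed point of each $\rho(\gamma_i)$, and $\phi$
determines $r$ and the differences of $\alpha$. So part 3 of Theorem \ref{main}
provides a strictly larger family of discrete and faithful representations as
soon as $|\chi|\geq2$.

These representations take values in $\Pu$ even when $T$ is not bipartite. This
is consistent with \cite[Proposition 10]{W2}, which concerns angles attached to
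unoriented edges. In (\ref{gluing}), the sign of the angle depends on the
direction in which the edge is crossed.

\end{document}
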